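% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes

\def\Ld{\operatorname{Ld}}
\def\GK{\operatorname{GKdim}}
\def\ZZ{{\Bbb Z}}

\topmatter
\title A Gap Theorem for Lower Transcendence Degree \endtitle

\abstract No division algebra, and no prime Goldie algebra, has lower
transcendence degree strictly between $1$ and $2$, and those of degree at
most $1$ are locally PI. This follows from an isoperimetric inequality
valid in every domain of Gelfand--Kirillov dimension greater than $1$.
\endabstract
\endtopmatter

\document

\head Introduction\endhead

Gelfand--Kirillov dimension behaves badly under noncommutative
localization, and so it is a poor measure of the size of a division
algebra. Zhang's lower transcendence degree $\Ld$ \cite{12} avoids this
defect by measuring isoperimetry in place of growth. It is unchanged on
passing from an Ore domain to its quotient division ring, it agrees with
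the usual transcendence degree on fields, and it is at most $\GK$. The
price is that lower bounds are hard to obtain, since they must hold for
every finite dimensional subspace, and not merely for the powers of a
generating space.

Two basic facts about $\GK$ are Bergman's theorem that it takes no value
strictly between $1$ and $2$ \cite{7, Theorem~2.5}, and the theorem of
Small and Warfield that a finitely generated prime algebra of dimension
$1$ is PI \cite{10}. Whether the same statements hold for $\Ld$ is a
problem going back to \cite{12} which, as far as we know, has remained
open even for division algebras. The closest earlier work is that of Bell
\cite{2}, who proved Small's conjecture on subfields by working with a
modified invariant; of D'Adderio \cite{4}, who related $\Ld$ to Gromov's
isoperimetric profile; and of Artin and Stafford \cite{1} and Smoktunowicz
\cite{11}, who treated the division algebras that arise from graded
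domains of small growth. In this note we prove both statements, for all
prime Goldie algebras over an arbitrary field.

\head A Gap Theorem\endhead

Algebras are taken over a fixed field $k$. A {\it subframe\/} of analgebra $R$ is a finite dimensional subspace containing $1$, and $R$ is
{\it locally PI\/} if all its finitely generated subalgebras are PI. If $R$
is locally finite dimensional, then $\Ld R=0$. Otherwise, $\Ld R$ is the
supremum of the real numbers $t\ge1$ for which there are a subframe $V$
and a constant $\gamma>0$ such that
$$\dim VW\ge \dim W+\gamma(\dim W)^{(t-1)/t}$$
for all subframes $W$. Our main result is the following.

\proclaim{Theorem 1} Let $R$ be a prime algebra which is left or right
Goldie. Then exactly one of the following holds:
\itemitem{\rm (i)} $R$ is locally PI and $\GK R\le1$.
\itemitem{\rm (ii)} $R$ has a subframe $V$ such that
$\dim VW\ge\dim W+\sqrt{\dim W}$ for every finite dimensional subspace
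$W$ of $R$.

\noindent Consequently $\Ld R\in\{0,1\}\cup[2,\infty]$, and $\Ld R=\GK R$
whenever $\Ld R<2$ or $\GK R\le2$. If $k$ is algebraically closed, then
$\Ld R<2$ if and only if the Goldie quotient ring of $R$ is a matrix ring
over a field of transcendence degree at most $1$.
\endproclaim

The inequality is close to optimal. In $k[s,t]$, the subframes
$V=k+ks+kt$ and $W=V^n$ satisfy $\dim W=d(d-1)/2$, where
$d=\dim VW-\dim W$.

The difficulty in the proof is that we have no transcendental element to
localize at; a counterexample might well be an algebraic division algebra.
We make one by a device resembling that of Goodearl and Stafford
\cite{5, Theorem~4}, who obtained a homogeneous regular element by using
all the cyclic rotations of a word at once. Here the word is a generic one,
$X_1X_2X_3\cdots$, rotation becomes the shift $\sigma$ of its letters, and
the regular element is the operator $T=X_1\sigma$. (If subscripts are read
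modulo $n$, the corresponding operator is a cyclic $n\times n$ matrix whose
$n$-th power has the rotations of $X_1\cdots X_n$ on its diagonal.)
Shifts with independent weights are also used, for another purpose,
in \cite{9}.

In the next three results, $A$ is an algebra generated by a subframe $V$
with basis $z_0=1,z_1,\dots,z_g$. For $i\in\ZZ$, let
$x_i=(x_{i0},\dots,x_{ig})$ and $y_i=(y_{i0},\dots,y_{ig})$ be blocks of
central indeterminates. Put
$$X_i=\sum_s x_{is}z_s,\qquad Y_i=\sum_s y_{is}z_s,\qquad
u_a=X_1X_2\cdots X_a,\qquad v_b=Y_b\cdots Y_2Y_1,$$
with $u_0=v_0=1$. Let $\sigma$ be the substitution
$x_{is}\mapsto x_{i+1,s}$, so that
$$X_1\sigma(u_a)=u_{a+1}.$$
If $F$ is a division algebra, the polynomial ring $F[x]$ in all the
$x_{is}$ is an Ore domain, and we denote its quotient division ring by
$F(x)$. We write $F_{i,j}$ for the division subring generated by $F$ and
the blocks $x_i,\dots,x_j$, with $F_{i,j}=F$ when $j<i$.

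\proclaim{Lemma 2} Let $F$ be a division algebra, $N$ an
$(A,F)$-bimodule and $n\in N$. If the elements $u_0n,\dots,u_en$ of $N[x]$
are linearly dependent over $F[x]$, then $\dim_F AnF\le e$.
\endproclaim

\demo{Proof} We may assume that $n\ne0$ and that $e$ is minimal. Set
$N(x)=N\otimes_FF(x)$. Then $P=\sum_{a<e}u_anF(x)$ is an $e$-dimensional
subspace of $N(x)$ containing $u_en$. As a polynomial in $x_{10}$, the
element $X_1$ is monic, so it acts injectively on $N[x]$ and hence on
$N(x)$. Thus $X_1\sigma(P)$ has dimension $e$. It is spanned by
$u_1n,\dots,u_en$, and so it equals $P$. Therefore
$$\sigma(P)=\{v\in N(x)\mid X_1v\in P\}.\tag1$$

Say that a finite dimensional subspace of $N(x)$ is {\it defined over\/} a
division subring $F'\supseteq F$ if it is spanned by elements of
$N\otimes_FF'$. Fix an ordered $F$-basis of $N$. The subspace then has a
unique basis in reduced echelon form, and it is defined over $F'$ exactly
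when the coordinates of that basis lie in $F'$.

Choose $r\ge0$ minimal such that $P$ is defined over $F_{1,r}$, and suppose
that $r\ge1$. Then $\sigma(P)$ is defined over $F_{2,r+1}$. By (1), it is
the kernel of a linear map $N(x)\to N(x)/P$ obtained by extending scalars
from $F_{1,r}$, and so it is also defined over $F_{1,r}$. We claim that
$$F_{1,r}\cap F_{2,r+1}=F_{2,r}.$$
Indeed, an element of the intersection can be written as
$pq^{-1}=(q')^{-1}p'$, with $p,q\in F_{2,r}[x_1]$ and
$p',q'\in F_{2,r}[x_{r+1}]$. In the equation $q'p=p'q$, compare the
coefficients of a monomial in $x_{r+1}$ that occurs in $q'$. This gives
$\alpha p=\beta q$ with $\alpha,\beta\in F_{2,r}$ and $\alpha\neq0$, which
proves the claim. It follows that $\sigma(P)$ is defined over $F_{2,r}$.
Hence $P$ is defined over $F_{1,r-1}$, contrary to the choice of $r$.

Thus $P=P_0\otimes_FF(x)$ for some $e$-dimensional subspace $P_0$ of $N$
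containing $n$. In particular $\sigma(P)=P$, and so
$X_1P_0\subseteq P\cap N[x]=P_0[x]$. Comparing coefficients gives
$z_sP_0\subseteq P_0$ for all $s$, whence $AnF\subseteq P_0$.
\qed\enddemo

A left $A$-module $M$ is {\it torsion-free\/} if $am\ne0$ for all nonzero
$a\in A$ and $m\in M$.

\proclaim{Lemma 3} Let $W$ be a finite dimensional subspace of a
torsion-free left $A$-module $M$, and set $d=\dim VW-\dim W$. If
$\dim W>d^2$, then the elements $u_av_b$, for $a\ge0$ and $0\le b\le d$,
are linearly dependent over $k[x,y]$.
\endproclaim

\demo{Proof} Put $W_0=k(y)\otimes W$ and
$W_b=\{w\in W_{b-1}\mid v_bw\in W_0\}$ for $b\ge1$. If $w\in W_{b-1}$,
then $v_bw=Y_bv_{b-1}w$ lies in $k(y)\otimes VW$. Thus $W_b$ is the kernel
of a $k(y)$-linear map from $W_{b-1}$ to the $d$-dimensional space
$k(y)\otimes(VW/W)$. As $\dim W>d^2$, it follows that $W_d\ne0$. Clearing
denominators, we obtain a nonzero $w\in W[y]$ with $v_bw\in W_0$ for
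$0\le b\le d$.

Now let $L=k(x,y)$ and $S_m=\sum_{a\le m}u_a(L\otimes W)$. Since
$$u_{m+1}(L\otimes W)=u_mX_{m+1}(L\otimes W)\subseteq u_m(L\otimes VW),$$
we have $\dim_LS_{m+1}\le\dim_LS_m+d$. Hence $\dim_LS_m\le\dim W+md$.
Take $m=\dim W$. The space $S_m$ contains the elements $u_av_bw$ for
$a\le m$ and $b\le d$, and their number $(m+1)(d+1)$ exceeds its dimension.
So $fw=0$ for some $f=\sum c_{ab}u_av_b$, where the $c_{ab}\in k[x,y]$
are not all zero. If $f$ were nonzero, then its leading coefficient in a
monomial order would annihilate that of $w$. Since $M$ is torsion-free,
$f=0$.
\qed\enddemo

\proclaim{Theorem 4} Suppose that $A$ is a domain. Then either $A$ is a PI
algebra with $\GK A\le1$, or
$$\dim VW\ge\dim W+\sqrt{\dim W}$$
for every finite dimensional subspace $W$ of every torsion-free left
$A$-module.
\endproclaim

\demo{Proof} Assume that the inequality fails for some $W$, and set
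$d=\dim VW-\dim W$. By Lemma~3, there is a nontrivial relation
$$\sum_{b=0}^d\sum_a c_{ab}u_av_b=0,\qquad c_{ab}\in k[x,y].\tag2$$

Let $K=k(x)$, and let $K[T;\sigma]$ be the skew polynomial ring in which
$T\lambda=\sigma(\lambda)T$. The rule $T\cdot f=X_1\sigma(f)$ makes
$K\otimes A$ into a left $K[T;\sigma]$-module. This action commutes with
right multiplication by $A$, and $T^a\cdot c=u_ac$ for $c\in A$. Let
$\Lambda$ be the quotient division ring of $K[T;\sigma]$, and form the
$(\Lambda,A)$-bimodule
$$N=\Lambda\otimes_{K[T;\sigma]}(K\otimes A).$$
It is generated as a bimodule by the image $n$ of $1$. Relation (2) says
that $\sum_bp_b\,nv_b=0$ in $N[y]$, where the elements
$p_b=\sum_ac_{ab}T^a$ of $\Lambda[y]$ are not all zero. We may therefore
apply Lemma~2 to the opposite algebras, with $y$ in place of $x$; note that
the product $Y_1Y_2\cdots Y_b$, computed in the opposite algebra, is $v_b$.
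The conclusion is that
$$\dim_\Lambda N\le d.$$

Suppose first that there is some $c\in A$ for which $1,c,\dots,c^d$ are
linearly independent over $k$. The elements $n,nc,\dots,nc^d$ are dependent
over $\Lambda$, and the kernel of $K\otimes A\to N$ is the
$K[T;\sigma]$-torsion submodule. Hence $\sum_{i=0}^dq_i\cdot c^i=0$ in
$K\otimes A$, for some $q_i=\sum_a\lambda_{ai}T^a$ which are not all zero.
We may take the $\lambda_{ai}$ in $k[x]$. In other words,
$$\sum_au_af_a=0,\qquad\text{where}\quad
f_a=\sum_{i=0}^d\lambda_{ai}c^i\in k[c][x].$$
By the choice of $c$, the $f_a$ are not all zero. Let $F$ be the field of
fractions of $k[c]$, and put $N'=A\otimes_{k[c]}F$. Lemma~2, applied to
the generator $1\otimes1$, shows that $N'$ has finite dimension $m$ over
$F$. As $A$ is a domain, it embeds in $N'$, and so it acts faithfully
there. Thus $A$ is a subalgebra of $M_m(F)$. Since $F$ has transcendence
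degree at most $1$ over $k$, it follows that $A$ is PI and $\GK A\le1$.

If there is no such $c$, then $A$ is algebraic of bounded degree. A
finitely generated algebra of this kind is finite dimensional, by
Kaplansky's solution of the Kurosh problem in bounded degree
\cite{6, Chapter~6}.
\qed\enddemo

The division into cases at the end of this proof is a familiar one; compare
\cite{3} and \cite{10}. To pass from Theorem~4 to estimates of growth, we
use the following observation:
$$\text{if $w_0\ge1$ and $w_{n+1}\ge w_n+\sqrt{w_n}$ for all $n$,
then $w_n\ge n^2/9$.}\tag3$$
This holds because the hypothesis gives $\sqrt{w_{n+1}}\ge\sqrt{w_n}+1/3$.

\demo{Proof of Theorem~1} By (3), condition (ii) implies that $\GK R\ge2$,
so (i) and (ii) are incompatible. Write the Goldie quotient ring of $R$ as
$Q=M_m(D)$, where $D$ is a division algebra, and identify $D$ with the
scalar matrices. If $D$ is locally PI and $\GK D\le1$, then the same is
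true of $Q$, and (i) holds.

Otherwise, since $Q$ is a left vector space over $D$, Theorem~4 provides a
subframe $V_0$ of $D$ such that $\dim V_0W\ge\dim W+\sqrt{\dim W}$ for all
finite dimensional $W\subseteq Q$. If $R$ is left Goldie, choose a regular
element $b\in R$ with $bV_0\subseteq R$, and put $V=k+bV_0$. Then
$\dim VW\ge\dim V_0W$. If $R$ is right Goldie, choose $b$ with
$V_0b\subseteq R$, and put $V=k+V_0b$. Then $VW\supseteq V_0(bW)$, and
$\dim bW=\dim W$. In either case (ii) holds.

Condition (ii) gives $\Ld R\ge2$. The assertions about $\Ld R$ and $\GK R$
now follow, because $\Ld R\le\GK R$ \cite{12}, while both invariants vanish
if $R$ is locally finite dimensional and are at least $1$ otherwise.

Finally, let $k$ be algebraically closed and $\Ld R<2$. We have seen that
every finitely generated subalgebra $B$ of $D$ is then a PI domain with
$\GK B\le1$. By Posner's theorem, the quotient division ring of $B$ is
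finite dimensional over the field of fractions of the centre of $B$. That
field has transcendence degree at most $1$, and so $B$ is commutative by
Tsen's theorem. Hence $D$ is a field of transcendence degree at most $1$.
The converse is clear.
\qed\enddemo

\head An Application\endhead

The division algebras of noncommutative projective geometry occur as
degree zero parts of graded rings of fractions. Usually one knows the
growth of the graded ring, but not that of any subalgebra of the division
algebra. Theorem~4 is suited to this situation, and the result it gives
needs no finiteness condition on the homogeneous components.

Let $G$ be an abelian group, written additively, and let $R$ be a
$G$-graded, gr-prime, right gr-Goldie algebra. By \cite{5, Theorem~1},
inverting the homogeneous regular elements of $R$ produces a gr-simple,
gr-artinian right ring of fractions $Q$. Its component of degree zero is
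denoted by $Q_0$.

\proclaim{Theorem 5} Suppose that $R$ has non-nilpotent homogeneous
elements whose degrees $g_1,\dots,g_r$ are linearly independent over $\ZZ$,
and that $\GK R<r+2$.
\itemitem{\rm (a)} The algebra $Q_0$ is locally PI, and $\GK Q_0\le1$.
\itemitem{\rm (b)} If $k$ is algebraically closed, then $Q_0$ is a finite
product of matrix rings over fields of transcendence degree at most $1$.
\endproclaim

\demo{Proof} By the graded Wedderburn theory \cite{8}, $Q_0$ is a finite
product of matrix rings over division algebras $D=eQ_0e$, where each
$e\in Q_0$ is an idempotent such that every nonzero homogeneous element of
$\Delta=eQe$ is a unit of $\Delta$. It suffices to show that each such $D$
is locally PI with $\GK D\le1$, since (b) then follows from Theorem~1.
Suppose not. Then $D$ has a subframe $V$ for which the inequality of
Theorem~4 holds in every left $D$-vector space.

The degrees of the nonzero homogeneous elements of $\Delta$ form a subgroup
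$H$ of $G$. Since $1\in QeQ$, there are finitely many homogeneous elements
$q_i,q'_j\in Q$ with $Q=\sum q_i\Delta q'_j$. So the degrees occurring in
$Q$ lie in finitely many cosets of $H$. All positive multiples of $g_i$
occur in $Q$, and hence one of them lies in $H$. We can therefore choose
nonzero homogeneous elements $\delta_1,\dots,\delta_r\in\Delta$ with
linearly independent degrees. Put $U=V+\sum_ik\delta_i$.

There is a homogeneous regular element $b\in R$ with $Ub\subseteq R$. In
particular, $eb$ is a nonzero element of $R$, and so $(eb)a(eb)\ne0$ for
some homogeneous $a\in R$. Set $c=ba$ and $\theta=ece$. Then
$Uc\subseteq R$, and $\theta$ is a homogeneous unit of $\Delta$. As
$U=eUe$, we have $(Uc)^ne=(U\theta)^n$, whence
$$\dim(Uc)^n\ge\dim(U\theta)^n.$$

Each space $(V\theta)^n$ lies in a single homogeneous component of
$\Delta$, and $(V\theta)^{n+1}=V\cdot\theta(V\theta)^n$. By the choice of
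$V$ and (3), it follows that $\dim(V\theta)^n\ge n^2/9$. For
$0\le n_1,\dots,n_r\le n$, the elements
$$p=(\delta_1\theta)^{n_1}\cdots(\delta_r\theta)^{n_r}\,
\theta^{\,rn-n_1-\dots-n_r}\in(U\theta)^{rn}$$
are homogeneous units of $\Delta$ with pairwise distinct degrees. So the
sum of the spaces $p(V\theta)^n$ is direct, and
$$\dim(Uc)^{(r+1)n}\ge\dim(U\theta)^{(r+1)n}\ge n^{r+2}/9.$$
This contradicts the hypothesis that $\GK R<r+2$.
\qed\enddemo

The bound $r+2$ cannot be raised, as the group algebra of $\ZZ^r$ over
$k[s,t]$ shows. When $r=1$ and $R$ is a finitely generated connected graded
domain, Theorem~5 recovers the description of $Q_0$ given in \cite{1} for
dimension $2$ and in \cite{11} for dimension less than $3$. For general
$r$, it applies in particular to the localizations of gr-prime factor rings
that are used in \cite{5, Theorem~5} to describe the prime spectra of
noetherian algebras with a rational torus action.

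\Refs

\ref\no 1\by M. Artin and J. T. Stafford
\paper Noncommutative graded domains with quadratic growth
\jour Invent. Math. \vol 122 \yr 1995 \pages 231--276\endref

\ref\no 2\by J. P. Bell
\paper Transcendence degree of division algebras
\jour Israel J. Math. \vol 190 \yr 2012 \pages 195--211\endref

\ref\no 3\by J. P. Bell and D. Rogalski
\paper Free subalgebras of division algebras over uncountable fields
\paperinfo arXiv:1112.0041\endref

\ref\no 4\by M. D'Adderio
\paper On isoperimetric profiles of algebras
\jour J. Algebra \vol 322 \yr 2009 \pages 177--209\endref

\ref\no 5\by K. R. Goodearl and J. T. Stafford
\paper The graded version of Goldie's theorem
\jour Contemp. Math. \vol 259 \yr 2000 \pages 237--240\endref

\ref\no 6\by I. N. Herstein
\book Noncommutative Rings
\bookinfo Carus Math. Monographs 15
\publ Math. Assoc. America \yr 1968\endref

\ref\no 7\by G. R. Krause and T. H. Lenagan
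\book Growth of Algebras and Gelfand--Kirillov Dimension
\bookinfo Revised edition \publ Amer. Math. Soc. \yr 2000\endref

\ref\no 8\by C. N\u ast\u asescu and F. Van Oystaeyen
\book Graded Ring Theory \publ North-Holland \yr 1982\endref

\ref\no 9\by L. H. Rowen and U. Vishne
\paper Makar-Limanov's problem on values of polynomials on matrices
\paperinfo arXiv:2510.16825\endref

\ref\no 10\by L. W. Small and R. B. Warfield, Jr.
\paper Prime affine algebras of Gelfand--Kirillov dimension one
\jour J. Algebra \vol 91 \yr 1984 \pages 386--389\endref

\ref\no 11\by A. Smoktunowicz
\paper There are no graded domains with GK dimension strictly between 2 and 3
\jour Invent. Math. \vol 164 \yr 2006 \pages 635--640\endref

\ref\no 12\by J. J. Zhang
\paper On lower transcendence degree
\jour Adv. Math. \vol 139 \yr 1998 \pages 157--193\endref

\endRefs
\enddocument
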